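\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\alt}{\mathfrak{A}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\zent}[1]{\mathbf{Z}(#1)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}

\begin{document}

\title[Brauer's Problem 21 for principal blocks]
{A Short Solution of Brauer's Problem 21 for Principal Blocks}
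\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moret\'o, Rizo and Schaeffer Fry showed that the order of a Sylow
$p$-subgroup of a finite group is bounded in terms of the number of
irreducible characters in the principal $p$-block. We give a short proof.
Its main step is that this number bounds the corresponding number for every
normal subgroup. This leaves only the simple groups, with no automorphisms
to consider, and these are treated without Deligne--Lusztig theory or
computer calculations.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a $p$-block of a finite group, with $k(B)$ irreducible complex
characters. Problem 21 of R.~Brauer \cite{Bra63} asks if $k(B)$ confines the
defect groups of $B$ to finitely many isomorphism types, that is, if it
bounds their order. B.~K\"ulshammer \cite{Kul90} gave a positive answer for
$p$-solvable groups. With G.~R.~Robinson \cite{KR96} he derived the general
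case from the Alperin--McKay conjecture and the solution of the restricted
Burnside problem, and L.~Ruhstorfer \cite{Ruh25} has proved that conjecture
for $p=2$. For the principal $p$-block $B_0(G)$ of an arbitrary finite group
$G$, the problem was solved by A.~Moret\'o, N.~Rizo and
A.~A.~Schaeffer Fry \cite{MRS}. The purpose of this note is to give a
simpler proof of their theorem.

\begin{thml}[Moret\'o--Rizo--Schaeffer Fry]\label{thm:A}
There is a function $g$ such that $|G|_p\leq g(k(B_0(G)))$ for every finite
group $G$ and every prime $p$.
\end{thml}

The proof in \cite{MRS} takes its bound on $p$ from a theorem of N.~N.~Hung
and Schaeffer Fry \cite{HSF23}, which needs its own analysis of the simple
groups. It then bounds the Sylow subgroups of almost simple groups family by
family, chiefly by counting orbits of automorphisms on semisimple and
unipotent characters. Computer calculations and the results on principal
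blocks with at most six characters are also used. In a recent preprint,
X.~Fan \cite{Fan26} presents a solution of Problem 21 for all blocks. That
argument passes through the H\'ethelyi--K\"ulshammer conjecture, and involves
the structure of primitive linear groups, a reduction to quasisimple groups
and Morita equivalences. Our proof relies on none of these three papers. It
is based on the following statement, which does not depend on the
classification of finite simple groups.

\begin{thml}\label{thm:B}
Let $M$ be a normal subgroup of a finite group $G$, let $k=k(B_0(G))$, and
let $H$ be the kernel of the action of $G$ on $\Irr(B_0(M))$. Then
$\Irr(G/H)\subseteq\Irr(B_0(G))$. Consequently,
\[
|G:H|\leq 2^{2^k}\qquad\text{and}\qquad k(B_0(M))\leq k\,2^{2^k}.
\]
\end{thml}

The closest earlier argument that we know is due to Rizo, Schaeffer Fry and
C.~Vallejo \cite[Lemma 1.3 and Section 2]{RSV21}. For $k=5$ and
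$p\nmid|G:M|$, they control $k(B_0(M))$ through the subgroup $M\cent GQ$,
where $Q\in\Syl_p(M)$, using the Alperin--Dade theorem on isomorphic blocks.
We adapt this idea by keeping only the $p'$-elements of $\cent GQ$, which
removes the condition on the index.

By Theorem \ref{thm:B}, it is enough to prove Theorem \ref{thm:A} for simple
groups, and here we do use the classification. We construct no characters in
the principal block. Instead we bound the degree of an alternating group, or
the dimension of a classical group in non-defining characteristic, by looking
at a few $p$-elements and one centralizer. An old lemma of H.~F.~Blichfeldt
then bounds the order of a Sylow $p$-subgroup, and with it the prime $p$. As
in \cite{MRS}, we make use of Landau's theorem, Brauer's formula for $k(B)$,
cyclic defect theory, and the description of blocks in defining
characteristic.

\medskip

Simple groups are the subject of Section \ref{sec:simple}, and Theorems
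\ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:proof}. Section
\ref{sec:bound}, which is not needed for either theorem, shows that the method
also recovers the explicit function $g$ of \cite{MRS}.

\section{Problem 21 for simple groups}\label{sec:simple}

Our goal in this section is the next theorem. We count the Tits group among
the sporadic groups.

\begin{thm}\label{thm:simple}
Let $S$ be a nonabelian finite simple group of order divisible by $p$, and
let $k=k(B_0(S))$. Then one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S$ is sporadic;
\item $S$ is of Lie type in characteristic $p$ and has $k+1$ conjugacy
classes;
\item $S$ has a faithful representation of degree at most $(4k)^4$ over a
field of characteristic different from $p$.
\end{enumerate}
In all cases $|S|_p\leq f(k):=\max\{2^{46},\,2^{2^{k+1}},\,(4k)^{5k}\}$.
\end{thm}

\subsection{Notation and Preliminaries}

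We follow \cite{Nav98}. In particular, $l(B)$ is the number of irreducible
Brauer characters in $B$, $\omega_\chi$ is the central character of $\chi$,
and $\widehat{\cC}$ is the sum of a conjugacy class $\cC$. Congruences are
taken modulo a fixed maximal ideal of the algebraic integers containing $p$,
and logarithms are to base $2$. We use the following classical facts about a
finite group $G$.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:landau} (Landau; see \cite{Bra63}.) If $G$ has at most $k$
conjugacy classes, then $|G|\leq 2^{2^k}$.

\item\label{F:central} A character $\chi\in\Irr(G)$ lies in $B_0(G)$ if and
only if $\omega_\chi(\widehat{\cC})\equiv|\cC|$ for all classes $\cC$. It is
enough to check the $p$-regular classes, because block idempotents are
supported on them. (See \cite[Chapter 3]{Nav98}.) In particular,
$k(B_0(G_1\times G_2))=k(B_0(G_1))\,k(B_0(G_2))$.

\item\label{F:normal} Let $N\trianglelefteq G$. The irreducible ordinary and
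Brauer characters of $B_0(G/N)$ lie in $B_0(G)$, and
$k(B_0(G/N))=k(B_0(G))$ if $p\nmid|N|$. Each member of $\Irr(B_0(N))$ lies
under a member of $\Irr(B_0(G))$. (See \cite[Chapter 9]{Nav98}, especially
Theorems 9.4 and 9.9.)

\item\label{F:brauer} (Brauer; \cite[Theorems 5.12 and 6.7]{Nav98}.) We have
$k(B_0(G))=\sum_x l(B_0(\cent Gx))$, where $x$ runs over representatives of
the classes of $p$-elements of $G$, including $x=1$.

\item\label{F:dade} (Dade \cite{Dad66}.) If $D\in\Syl_p(G)$ is cyclic, then
$l(B_0(G))=|\norm GD:\cent GD|$.
\end{enumerate}

\begin{lem}\label{lem:local}
Let $G$ be a finite group and $k=k(B_0(G))$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G$ has at most $k$ classes of $p$-elements. In particular, $k\geq2$ if
$p$ divides $|G|$.
\item Let $x\in G$ be a $p$-element, let $Y$ be a quotient of $\cent Gx$ with
cyclic Sylow $p$-subgroups, and let $y\in Y$ have order $p$. Then at most $k$
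elements of $\langle y\rangle$ are $Y$-conjugate to $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Every term of the sum in \ref{F:brauer} is positive, which gives (a). For
(b), let $y\in D\in\Syl_p(Y)$. By Burnside's fusion lemma, the $Y$-conjugates
of $y$ in $D$ form one $\norm YD$-orbit. By \ref{F:dade}, \ref{F:normal} and
\ref{F:brauer}, their number is at most
\[
|\norm YD:\cent YD|=l(B_0(Y))\leq l(B_0(\cent Gx))\leq k.\qedhere
\]
\end{proof}

\begin{lem}[Blichfeldt \cite{Bli04}]\label{lem:blich}
If a finite group $P$ has a faithful complex character $\varphi$ of degree
$d$ that takes at most $k$ distinct values, then $|P|\leq(2d)^k$.
\end{lem}

\begin{proof}
Let $h(X)=\prod_a(X-a)$, where $a$ runs over the values of $\varphi$ other
than $d$. These form a Galois-stable set of algebraic integers, so
$h\in\ZZ[X]$. Hence $h(\varphi)$ is a virtual character that vanishes off the
identity, and $[h(\varphi),1_P]=h(d)/|P|$ is an integer. Finally,
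$0<|h(d)|\leq(2d)^k$.
\end{proof}

\subsection{Alternating and Classical Groups}

The two families are handled in the same way, and the first is a model for
the second.

\begin{prop}\label{prop:alt}
Let $n\geq5$, $p\leq n$ and $k=k(B_0(\alt_n))$. Then $n<2k(2k+1)$.
\end{prop}

\begin{proof}
For $0\leq j\leq n/(2p)$, take a product of $2j$ disjoint $p$-cycles. These
are pairwise nonconjugate $p$-elements of $\alt_n$, so $n<2pk$ by Lemma
\ref{lem:local}(a).

It remains to show that $p\leq 2k+1$, so let $p$ be odd. Let $x$ be a product
of $\lfloor n/p\rfloor-1$ disjoint $p$-cycles. It fixes $m$ points, where
$p\leq m<2p$. The group $Y$ induced on these points by $\cent{\alt_n}x$
satisfies $\alt_m\leq Y\leq\sym_m$, so $|Y|_p=p$. For every $a$ prime to $p$,
a $p$-cycle $y\in Y$ is conjugate to $y^a$ by an element of $\sym_m$, and
therefore to $y^{a^2}$ by its square, which lies in $Y$. Lemma
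\ref{lem:local}(b) gives $(p-1)/2\leq k$.
\end{proof}

Now let $V$ be a vector space of dimension $n$ over $\FF_q$. We equip it with
the zero form (the linear case), a nondegenerate alternating or hermitian
form, or a quadratic form with nondegenerate polar form. Thus $q$ is a square
in the unitary case. Let $I(V)$ be the group of isometries and
$\Omega(V)=I(V)'$. Every simple classical group is isomorphic to some
$\Omega(V)/Z$, where $Z$ is the group of scalars in $\Omega(V)$. If $n\geq5$,
then $|I(V):\Omega(V)|$ divides $4(q-1)$, and $\Omega(V)$ is a quotient, by a
subgroup of order at most $2$, of the corresponding special linear, special
unitary, symplectic or spin group. (See \cite[Chapter 2]{KL90} and
\cite[Part III]{MT11}.) We recall a well-known consequence of the
Lang--Steinberg theorem.

\begin{lem}\label{lem:power}
Suppose that $n\geq5$ and $p\nmid 2q$. Then each $y\in\Omega(V)$ of order $p$
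is conjugate in $\Omega(V)$ to $y^{q^2}$.
\end{lem}

\begin{proof}
Lifting $y$, we may replace $\Omega(V)$ by $\bG^F$, where $\bG$ is one of the
simply connected groups $\SL_n$, $\operatorname{Sp}_n$,
$\operatorname{Spin}_n$ and $F$ is a Frobenius map. A power $F^j$ acts on some
maximal torus $\bT$ as $s\mapsto s^{q^2}$. (Take $j=4$ in the unitary case
and $j=2$ otherwise.) As $y$ is semisimple, it is $\bG$-conjugate to some
$s\in\bT$. So $y=F^j(y)$ is $\bG$-conjugate to $s^{q^2}$, and hence to
$y^{q^2}$. Centralizers of semisimple elements of $\bG$ are connected
\cite[Theorem 14.16]{MT11}, so $y$ and $y^{q^2}$ are already conjugate in
$\bG^F$ \cite[Theorem 21.11]{MT11}.
\end{proof}

\begin{prop}\label{prop:classical}
Let $S=\Omega(V)/Z$ be a simple classical group of order divisible by $p$,
where $p\nmid q$, and let $k=k(B_0(S))$. Then $n\leq16k^2$.
\end{prop}

\begin{proof}
We may assume that $n>16$. Let $e$ be the order of $q$ modulo $p$.

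\medskip
\textit{Step 1. We have $n\leq 8ek$.}

In the linear case, put $W=V$. Otherwise $V$ has an orthogonal summand
$W\oplus W'$, where $W$ and $W'$ are totally singular of the same dimension,
at least $n/2-1$. Then $\GL(W)$ embeds in $I(V)$, acting dually on $W'$ and
trivially on $(W\oplus W')^\perp$. In either case $\SL(W)$ is perfect and so
lies in $\Omega(V)$.

Multiplication by a primitive $p$th root of unity on $\FF_{q^e}$ gives an
element $a\in\GL_e(q)$ of order $p$ with no nonzero fixed vector. For
$0\leq j<n/(8e)$, let
\[
x_j=\operatorname{diag}(a,a^{-1},\dots,a,a^{-1},1,\dots,1)\in\SL(W),
\]
with $j$ pairs $a,a^{-1}$. The fixed space of $x_j$ on $V$ has codimension
$2je$ in the linear case and $4je$ otherwise. This is less than $n/2$, so $j$
is determined by the dimension of the largest eigenspace of any nonzero
scalar multiple of $x_j$. Hence the images of the $x_j$ in $S$ are pairwise
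nonconjugate, and $n/(8e)\leq k$ by Lemma \ref{lem:local}(a).

\medskip
\textit{Step 2. We have $e\leq 2k$.}

Since $k\geq2$, we may assume that $e\geq5$. Then $p$ is odd and does not
divide $q-1$. So $\Omega(V)$ contains all $p$-elements of $I(V)$, and
$k(B_0(\Omega(V)))=k$ by \ref{F:normal}.

Consider the $p$-elements $x\in I(V)$ whose fixed space $U=\cent Vx$ has an
isometry of order $p$. The identity is one of them. Choose such an $x$ with
$\dim U$ minimal. As $p\nmid q$, we have $V=U\perp[V,x]$, and we view $I(U)$
as a subgroup of $I(V)$ acting trivially on $[V,x]$. It centralizes $x$.

We claim that $I(U)$ has cyclic Sylow $p$-subgroups. If not, then it has a
subgroup $E\cong C_p\times C_p$, because $p$ is odd. By Maschke's theorem,
$E$ acts nontrivially on some simple $\FF_qE$-submodule $U_0$ of $U$. By
Schur's lemma, some $1\neq z\in E$ acts trivially on $U_0$. The $p$-element
$xz$ has fixed space $\cent Uz$, and $U_0\leq\cent Uz<U$. Hence $E$ induces an
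isometry of order $p$ on this space, contrary to the choice of $x$.

Let $Y$ be the group induced on $U$ by $\cent{\Omega(V)}x$. Then
$\Omega(U)\leq Y\leq I(U)$, so $Y$ has cyclic Sylow $p$-subgroups. Since $p$
divides $|\GL(U)|$, we have $\dim U\geq e\geq5$. Thus $|I(U):\Omega(U)|$ is
prime to $p$, and there is $y\in\Omega(U)$ of order $p$. By Lemma
\ref{lem:power}, the elements $y^{q^{2i}}$ are all $Y$-conjugate to $y$.
There are at least $e/2$ of them, so $e/2\leq k$ by Lemma \ref{lem:local}(b)
applied to $\Omega(V)$.
\end{proof}

\subsection{The Proof of Theorem \ref{thm:simple}}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Suppose that $S$ is not sporadic. If $S$ is of Lie type in characteristic
$p$, then the Steinberg character is the only irreducible character outside
$B_0(S)$ (\cite{Hum71}, \cite[Theorem 6.18]{CE04}), so (b) holds.

In the remaining cases (c) holds. An alternating group $\alt_n$ acts
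faithfully on $\mathbb{C}^n$, and Proposition \ref{prop:alt} applies. A
classical group acts faithfully by conjugation on $\operatorname{End}(V)$,
which has dimension $n^2\leq(4k)^4$ by Proposition \ref{prop:classical}. An
exceptional group, twisted or not, is by construction a group of
automorphisms of a Lie algebra of dimension at most $248$ in its defining
characteristic \cite{Car72}.

In case (a) we have $|S|_p\leq 2^{46}$, from the list of orders. In case (b)
we have $|S|\leq 2^{2^{k+1}}$ by \ref{F:landau}. In case (c), the ordinary or
Brauer character of the representation restricts to a faithful complex
character of $P\in\Syl_p(S)$. By Lemma \ref{lem:local}(a) it takes at most $k$
values on $P$, so $|P|\leq(2(4k)^4)^k\leq(4k)^{5k}$ by Lemma
\ref{lem:blich}.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proof}

We start with Theorem \ref{thm:B}. Step 1 below is a consequence of
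J.~L.~Alperin's theorem on isomorphic blocks \cite{Alp76}, and Step 2 is a
variant of \cite[Lemma 1.3]{RSV21}. We prove both directly.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $Q\in\Syl_p(M)$, and note that $Q\leq M\leq H\trianglelefteq G$.

\medskip
\textit{Step 1. Every $p'$-element $c\in\cent GQ$ lies in $H$.}

Let $X=M\langle c\rangle$. Then $Q\in\Syl_p(X)$, so the class $\cC$ of $c$ in
$X$ has size prime to $p$. Given $\theta\in\Irr(B_0(M))$, use \ref{F:normal}
to choose $\chi\in\Irr(B_0(X))$ over $\theta$. By \ref{F:central},
\[
|\cC|\chi(c)/\chi(1)\equiv|\cC|\not\equiv0,
\]
so $\chi(c)\neq0$. Now $\chi$ is induced from the stabilizer $X_\theta$, which
is normal in $X$ because $X/M$ is cyclic. Hence $\chi$ vanishes outside
$X_\theta$, and $c$ fixes $\theta$.

\medskip
\textit{Step 2. Every $\chi\in\Irr(G/H)$ lies in $B_0(G)$.}

Let $\cC$ be a $p$-regular class of $G$. If $\cC\subseteq H$, then
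$\omega_\chi(\widehat{\cC})=|\cC|$. Otherwise $\cC$ is disjoint from $H$, so
by Step 1 the conjugation action of $Q$ on $\cC$ has no fixed point. Each
$Q$-orbit on $\cC$ therefore has length divisible by $p$, and it lies in a
single coset of $H$ because $Q\leq H$. So the image of $\widehat{\cC}$ in
$\ZZ[G/H]$ is $p$ times a central element of $\ZZ[G/H]$. It follows that
$\omega_\chi(\widehat{\cC})\equiv0\equiv|\cC|$. By \ref{F:central}, $\chi$
lies in $B_0(G)$.

\medskip
Thus $G/H$ has at most $k$ conjugacy classes, and $|G:H|\leq2^{2^k}$ by
\ref{F:landau}. By \ref{F:normal} and Clifford's theorem, $G$ has at most $k$
orbits on $\Irr(B_0(M))$. Each has length at most $|G:H|$, which gives the
last inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $k=k(B_0(G))$ and $K=k\,2^{2^k}$. Fix a chief series of $G$, and let
$M/N\cong S^t$ be one of its factors, with $S$ simple of order divisible by
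$p$. Since $k(B_0(G/N))\leq k$, Theorem \ref{thm:B} applied to $G/N$ gives
\[
2^t\leq k(B_0(S))^t=k(B_0(M/N))\leq K.
\]
If $S$ is cyclic, then $|S|=k(B_0(S))\leq K\leq f(K)$. Otherwise
$|S|_p\leq f(K)$ by Theorem \ref{thm:simple}. Hence
$|M/N|_p\leq f(K)^{\log K}$.

By \ref{F:normal}, some character in $B_0(G/N)$ lies over a nontrivial member
of $\Irr(B_0(M/N))$, so $k(B_0(G/M))<k(B_0(G/N))$. The series therefore has
at most $k-1$ factors of order divisible by $p$, and
$|G|_p\leq f(K)^{(k-1)\log K}$.
\end{proof}

\section{On the size of the bound}\label{sec:bound}

The function obtained in \cite[Section 3]{MRS} is
\[
g(k)=2^{2^k}\bigl(k^k\,(k!\,k)^{4(k!\,k)^3}\bigr)^k.
\]
The one found above is much larger, but a little more care gives a smaller
one.

\begin{prop}\label{prop:bound}
Let $G$ be a finite group and $k=k(B_0(G))$. Then
\[
\log|G|_p\leq 50(k-1)4^k.
\]
\end{prop}

\begin{proof}
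We may assume that $k\geq2$. Keep the notation of the previous proof, and
note that $\max\{5,k\}\leq\log K\leq\frac54\,2^k$. It suffices to show that
$\log|M/N|_p\leq32(\log K)^2$, and for this we may assume that $N=1$. Put
$k_S=k(B_0(S))$, so that $t\leq t\log k_S\leq\log K$. If $S$ is cyclic or
sporadic, then $\log|M|_p\leq46\log K$ and we are done.

Suppose that $S=\bG^F/\zent{\bG^F}$, with $\bG$ simple and simply connected
of rank $r$ in characteristic $p$. Let $q\geq2$ be the absolute value of the
eigenvalues of $F$ on the character group of an $F$-stable maximal torus.
Then $\bG^F$ has $q^r$ semisimple classes \cite[Theorem 3.7.6]{Car85}, and the
list of centers in \cite[Chapter 24]{MT11} shows that
$|\zent{\bG^F}|\leq q^{r/2}$ whenever $S$ is simple. So $S$ has at least
$q^{r/2}$ classes, and $q^r\leq(k_S+1)^2\leq k_S^4$. As $\bG$ has at most
$2r^2$ positive roots,
\[
\log|M|_p\leq 2tr^2\log q\leq 2t(r\log q)^2\leq32t(\log k_S)^2
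\leq32(\log K)^2.
\]

Finally, suppose that Theorem \ref{thm:simple}(c) holds for $S$. Then $M$ has
a faithful representation of degree at most $t(4k_S)^4\leq(4K)^4$ in
characteristic different from $p$. Let $\varphi$ be its ordinary or Brauer
character, and let $H$ be as in Theorem \ref{thm:B}. If $x\in M$ is a
$p$-element and $h\in H$, then
\[
\sum_{\theta\in\Irr(B_0(M))}\theta(x)\overline{\theta(x^h)}
=\sum_{\theta\in\Irr(B_0(M))}|\theta(x)|^2>0,
\]
so $x^h$ is $M$-conjugate to $x$ by block orthogonality
\cite[Corollary 5.11]{Nav98}. Hence the sum of the conjugates of $\varphi$
over a transversal of $H$ in $G$ is constant on each $G$-class of
$p$-elements of $M$. On a Sylow $p$-subgroup of $M$, this sum is a faithful
character of degree at most $(4K)^4K$ with at most $k$ values. Lemma
\ref{lem:blich} gives
$\log|M|_p\leq k\log(2^9K^5)\leq7(\log K)^2$.
\end{proof}

For $k\geq2$ we have $k!\,k\geq2^k$, so
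$\log g(k)\geq4k^2\,8^k>50(k-1)4^k$. Thus Proposition \ref{prop:bound} implies
the general bound of \cite{MRS} for every $k$. It does not give the sharper
estimate proved there for almost simple groups, and for large $k$ the bound
stated in \cite{Fan26} is smaller than ours.

\end{document}
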